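# On force measurements in fluids with hydrodynamic memory: the drift velocity in an arbitrary periodic field

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the drift of a Brownian particle with hydrodynamic memory under a constant force $F$ and an arbitrary periodic force field. No parameter is assumed small. We prove that the stationary state is unique and that the limiting velocity $V(F)$ does not depend on the history of the motion. We then determine how this limit is approached. For a particle initially without drift, the mean velocity at time $t$ equals the stationary velocity at the reduced force $F-\gamma V(F)(\tau_R/\pi t)^{1/2}$, up to $O(t^{-1+\varepsilon})$. The function $V$ is differentiable, so the amplitude of the $t^{-1/2}$ tail is set by the differential mobility. The resulting correction to a measured force has the same form in every periodic field. We also prove that diffusion in the stationary state is normal at long times.

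## 1. Introduction

Small forces in liquids are often inferred from the drift velocity of a suspended particle. Tóthová, Glod, Vasziová and Lisý [1] showed that hydrodynamic memory biases such a measurement. For a constant force they found the mean velocity exactly, with the long-time form

$$v^*(t)\approx\frac F\gamma\Big[1-\Big(\frac{\tau_R}{\pi t}\Big)^{1/2}\Big].\tag{1}$$

Here $\gamma$ is the Stokes coefficient and $\tau_R$ the vorticity time. Their method requires a closed equation for the mean velocity, and they left nonlinear forces open.

The standard nonlinear example is a tilted periodic potential. Simulations by Goychuk [2] and by Goychuk and Pöschel [3] show that memory strongly affects the switching between trapped and running motion and produces very long superdiffusive regimes. At the tilt where the effect is strongest, normal diffusion could not be reached numerically [3]. Rigorous uniqueness results for nonlinear Langevin equations with power-law memory [4, 5] concern equilibrium in a confining potential with a nonnegative friction kernel. We know of no proof that the driven hydrodynamic problem even has a limiting velocity independent of its history.

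The difficulty is that two pasts with different mean velocities leave behind forces that differ by $ct^{-1/2}$. This just fails to be square integrable. For chains with infinite memory, uniqueness is proved at the rate $o(t^{-1/2})$ in [6], and under an explicit bound on $c$ in [7], where failure at larger $c$ is conjectured. In our problem $c$ can be arbitrarily large.

In the present work we prove uniqueness for all parameter values and extend Eq. (1) to every periodic field. We borrow the steering of one solution onto another by a shift of the noise, as in [8], and the use of repeated coupling attempts with geometrically growing stages [6–8]. The restriction on $c$ is removed by a new step, in which the particle is coupled to a fresh stationary trajectory at every scale. This works because the memory depends on the remote past only through linear averages.

## 2. On the regular force measurements in a periodic field

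Consider, in any dimension,

$$M\dot v+\gamma v+\int_{-\infty}^t\Gamma(t-s)\dot v(s)\,ds=f(x)+\eta(t),\qquad \dot x=v,\tag{2}$$

where $\Gamma(t)=\gamma(\tau_R/\pi t)^{1/2}$ and $f=F+P$. The field $P$ is Lipschitz and periodic with respect to a lattice $\Lambda$. It need not be conservative. Since the friction does not depend on $x$, no choice of stochastic calculus arises.

The thermal force $\eta$ is stationary and Gaussian, with the fluctuation–dissipation spectrum $2k_BT\gamma[1+(\tau_R|\omega|/2)^{1/2}]$ [3, 9]. It corresponds to the full force of Eq. (18) in [1], not to the truncated force $\zeta$ studied there.

Define $G$ and $g$ by their Laplace transforms,

$$\tilde G(z)=\frac1{Mz+\gamma\sqrt{\tau_Rz}+\gamma},\qquad \tilde g(z)=(\sigma,\sigma_1z^{1/4})\,\tilde G(z),\tag{3}$$

with $\sigma^2=2k_BT\gamma$ and $\sigma_1^2=k_BT\gamma\sqrt{2\tau_R}$. Let $Z=(B,W)$ be a pair of independent two-sided Brownian motions. We understand Eq. (2) in the integrated form

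$$v(t)=\int_{-\infty}^tG(t-s)b(s)\,ds+\int_{-\infty}^tg(t-s)\,dZ_s,\qquad b(s)=f(x_s)\ \text{ for }s>0.\tag{4}$$

For $s<0$, $b(s)$ is the regular force that acted before the experiment. We call a solution *prepared* if $b$ is bounded by a constant and the information $\mathcal F_0$ available at time zero is independent of the later increments of $Z$. Picard iteration gives existence and uniqueness.

A *stationary* solution is a prepared solution with $b=f(x)$ at all times, for which $x$ modulo $\Lambda$ and the increments of $Z$ are jointly stationary.

Throughout, $\varepsilon>0$ is an arbitrarily small exponent. We say that the past has drift $V_0$ if, for every $\varepsilon$,

$$\mathbb E\Big|\int_{-\tau}^0(b(s)-\gamma V_0)\,ds\Big|\le C_\varepsilon\tau^{1/2+\varepsilon},\qquad\tau\ge1.\tag{5}$$

The initial condition of [1] is $b=0$, with $V_0=0$. We shall see that the stationary state at any other force $F_0$ also satisfies (5), with $V_0=V(F_0)$.

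**Theorem.** *Let $M,\gamma,\tau_R,k_BT>0$, and let $F$ and $P$ be arbitrary.*

*(a) A stationary solution exists. Its path modulo $\Lambda$ is unique in law and mixing. If $V(F)$ is its mean velocity, then $x_t/t\to V(F)$ almost surely for every prepared solution.*

*(b) If the past has drift $V_0$, the mean velocity $v^*=\mathbb Ev$ satisfies*

$$v^*(t)=V\big(F-\Gamma(t)[V(F)-V_0]\big)+O(t^{-1+\varepsilon}).\tag{6}$$

*(c) The function $V$ is differentiable at every $F$, with*

$$V(F+h)=V(F)+V'(F)h+O(|h|^{4/3-\varepsilon}).\tag{7}$$

*Consequently, in the setting of (b),*

$$v^*(t)=V(F)-\gamma V'(F)[V(F)-V_0]\Big(\frac{\tau_R}{\pi t}\Big)^{1/2}+O(t^{-2/3+\varepsilon}).\tag{8}$$

*(d) In the stationary state, $t^{-1/2}(x_t-x_0-V(F)t)$ is asymptotically normal, and its covariance has a finite limit. For every prepared solution the variance of $x_t-x_0$ is $O(t^{1+\varepsilon})$.*

For $P=0$ we have $V=F/\gamma$, and Eq. (8) with $V_0=0$ reduces to Eq. (1). In general, the tail in Eq. (1) is rescaled by the differential mobility.

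For a measurement, let $V_0=0$. Suppose that $V'(F)$ is invertible and that $V$ has a continuous local inverse $F_{\rm st}$, the stationary force–velocity curve. Then Eqs. (7) and (8) give

$$F=F_{\rm st}(v^*)+\gamma v^*\Big(\frac{\tau_R}{\pi t}\Big)^{1/2}+O(t^{-2/3+\varepsilon}).\tag{9}$$

The correction term contains no information about $P$. The next two sections prove the theorem.

## 3. Can the fluid remember the motion of the particle forever?

We show that it cannot: the time average of the force has the same limit from all initial states.

**Kernels and states.** The denominator in Eq. (3) has no zeros with $\operatorname{Re}\sqrt z\ge0$. Collapsing the inversion contour onto the negative axis gives

$$G(t)=\frac1\pi\int_0^\infty\frac{\gamma\sqrt{\tau_R\lambda}\;e^{-\lambda t}\,d\lambda}{(\gamma-M\lambda)^2+\gamma^2\tau_R\lambda}.$$

The same procedure represents $g$ with a density bounded by $C\lambda^{1/4}/(1+\lambda)$. Hence, for derivatives of order $i\le2$,

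$$|G^{(i)}(t)|\le\frac{Ct^{-i}}{(1+t)^{3/2}},\qquad |g^{(i)}(t)|\le\frac{Ct^{-i-1/4}}{1+t},\qquad \int_t^\infty G=\frac{\Gamma(t)}{\gamma^2}+O(t^{-3/2}).\tag{10}$$

Also $\int_0^\infty G=1/\gamma$.

The past enters Eq. (4) only through the *state* $(x_0,\xi)$, where

$$v(t)=\xi(t)+\int_0^tG(t-s)f(x_s)\,ds+\int_0^tg(t-s)\,dZ_s.\tag{11}$$

The state at time $t$ is $(x_t,\xi_t)$, with

$$\xi_t(r)=\xi(t+r)+\int_0^tG(r+s)f(x_{t-s})\,ds+w_{0,t}(r),\qquad w_{s,t}(r)=\int_s^tg(t+r-s')\,dZ_{s'}.\tag{12}$$

This is a Markov evolution. Put

$$|\xi|_r=r^{1/2}|\xi(r)|+r^{3/2}\Big|\frac{d\xi}{dr}\Big|,\qquad\|\xi\|=\sup_{r>0}|\xi|_r,\qquad R_{s,t}=\sup_{r>0}(1+r)^{1/5}|w_{s,t}|_r.$$

By Eq. (10), the $i$-th derivative of $w_{s,t}$ is Gaussian with standard deviation at most $Cr^{-i}(1+r)^{-3/4}$. On each dyadic interval, bound a supremum by the average plus the integral of the derivative, and sum over the intervals. This shows that every moment of $R_{s,t}$ is bounded uniformly in $-\infty\le s<t$.

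Let $\mathcal S(K,R)$ be the set of states with $|\xi|_r\le K+R(1+r)^{-1/5}$ for all $r$. A prepared solution starts in $\mathcal S(K,R_{-\infty,0})$ for some constant $K$. The middle term of Eq. (12) has norm at most a constant $C_0$, and $|\xi(t+\cdot)|_r\le|\xi|_{t+r}$. Thus $R_{0,t}\le R_{0,s}+R_{s,t}$, and $\xi\in\mathcal S(K,R)$ implies

$$\xi_t\in\mathcal S(K+C_0,R+R_{0,t}),\qquad \xi_t\in\mathcal S(K+C_0+1,R_{0,t})\ \text{ if }t\ge R^5.\tag{13}$$

A stationary solution exists by the Krylov–Bogoliubov argument. Time averages of the shifted path laws are tight, because $v$ has bounded moments. Equation (4) passes to the limit by Eq. (10), as does the independence of future noise increments from the past. Invariant events are measurable with respect to the remote past, so almost every ergodic component is again a stationary solution.

Fix one ergodic stationary solution, with law $\mu$. Write

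$$m=\mathbb E_\mu f(x_0),\qquad V=m/\gamma,\qquad I(s,t)=\int_s^t(f(x_r)-m)\,dr.$$

Integration of Eq. (11) gives

$$x_{s+\tau}-x_s-V\tau=\gamma^{-1}I(s,s+\tau)+O\big((1+\|\xi_s\|)\sqrt\tau\big)+\mathcal N_s(\tau).\tag{14}$$

Here $\mathcal N_s$ is Gaussian, with increments of variance at most $C|\tau-\tau'|$ because $g$ is integrable. Hence $N^{-1/2}\sup_{\tau\le N}|\mathcal N_s(\tau)|$ has bounded moments.

**Steering.** For functions supported in $[0,\infty)$, convolution with $G$ has the inverse

$$\mathcal Ky=M\dot y+\gamma y+\frac d{dt}(\Gamma*y).$$

Splitting the convolution at $t/2$, we find for $t\ge1$

$$\frac d{dt}(\Gamma*y)=\int_0^{t/2}\dot\Gamma(t-s)y(s)\,ds+\Gamma(t/2)y(t/2)+\int_{t/2}^t\Gamma(t-s)\dot y(s)\,ds,$$

and therefore

$$|\mathcal Ky(t)-\gamma y(t)|\le C\|y\|/t.\tag{15}$$

Primes on $x,v,\xi,b,B$ will denote a second solution. Put $d=\xi-\xi'$. Choose $y$ equal to $d$ on $(0,1/2]$ and zero on $[1,\infty)$, with $\|y\|\le C(1+\|d\|)$, so that $\Delta(t)=x_0-x_0'+\int_0^ty$ satisfies $\Delta(1)\in\Lambda$. Drive the second solution by the same $W$ and by $B'=B+\int u$, where

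$$\sigma u(t)=\mathcal K(d-y)(t)+f(x_t)-f(x_t-\Delta(t)).$$

Substitution in Eq. (11) shows that $x'=x-\Delta$. Thus the two paths *agree*, meaning that they coincide modulo $\Lambda$, for $t\ge1$. For such $t$ the control $u$ is determined by the initial states. By Eq. (15),

$$|u(t)|\le C|d(t)|\mathbf 1_{t\ge1}+C\frac{1+\|d\|}{1+t}.\tag{16}$$

Suppose that $\int|u|^2\le H^2$ on an interval. Let $Q$ be the law of $B+\int u$ there, given $W$, and let $Q_0$ be Wiener measure. Girsanov's theorem with the Cauchy–Schwarz and Pinsker inequalities gives

$$Q(E)\le e^{H^2/2}Q_0(E)^{1/2},\qquad Q_0(E)\le e^{H^2/2}Q(E)^{1/2},\qquad \sup_E|Q(E)-Q_0(E)|\le H/2.\tag{17}$$

Put $p(H)=e^{-H^2}/16$. The second inequality shows that $dQ/dQ_0\ge p(H)$ on a set of $Q_0$-measure at least $3/4$.

A maximal coupling therefore produces a true Brownian motion $B'$ that equals $B+\int u$ on the interval with probability at least $1-H/2$, and also at least $p(H)/2$. All couplings below concatenate such intervals and intervals of identical noise. Each interval is chosen before its noise is drawn, so each solution keeps its own law. Both solutions always use the same $W$.

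**Lemma 1.** *Let an attempt consist of stages $0,\dots,J$, with stage $j$ ending at most $t_j$ after its start, where $t_{j-1}\le t_j/2$. Given the information at its start, suppose that stage $0$ is passed with probability at least $p$. Suppose that each later stage, given that it is reached, fails with probability at most $\delta\le1/4$. Repeat attempts until one passes all stages, or stop earlier. Then the expected total duration of the failed attempts is at most $[4\delta+p^{-1}(2/3)^J]\,t_J$.*

*Proof.* Let $q\ge p(3/4)^J$ be the conditional probability that an attempt succeeds. It fails at stage $j\ge1$ with probability at most $\delta q(4/3)^{J-j+1}$, and $t_j\le2^{j-J}t_J$. Its expected duration on the event of failure is thus at most $q[4\delta+p^{-1}(2/3)^J]t_J$. The sum of $q$ over all attempts made has expectation at most one, since at most one attempt succeeds. ∎

The next lemma says that two solutions with nearly the same time averages can be made to agree with high probability.

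**Lemma 2.** *Given $K_0$ and $0<\delta\le1/8$, there are $\beta_0>0$, $K$ and an integer $L\ge10$ with the following property, for every $K_*$ and all sufficiently large integers $n$.*

*Suppose that for each of two solutions, and each integer $t\in[(L-4)n,Ln]$, with probability at least $1-\beta_0$ the possibly random initial state is in $\mathcal S(K_0,n^{1/5})$ and*

$$|I(t-\tau,t)|\le\beta_0\tau+K_*\qquad(0\le\tau\le Ln/2).\tag{18}$$

*Then the solutions can be coupled so that, with probability at least $1-\delta$, a steering begun by time $(L-3)n$ is unbroken up to time $Ln$. Its control satisfies $|u(r)|\le K(1+r)^{-1/2}$ at every age $r\ge0$.*

*Proof.* Let $\bar\xi(r)=m\int_r^\infty G$. Integration by parts in Eq. (12) gives

$$\xi_t(r)-\bar\xi(r)=(\xi-\bar\xi)(t+r)-\int_0^\infty\dot G(r+\tau)\,I\big(t-\min(\tau,t),t\big)\,d\tau+w_{0,t}(r).$$

Suppose that the event in the hypothesis occurs and that $R_{0,t}\le K_1$. Then $\|\xi_t\|\le K_2:=K_0+C_0+1+K_1$. Using Eq. (18) for $\tau\le Ln/2$ and $|I|\le C\tau$ beyond, we get for $1\le r\le4n$

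$$r^{1/2}|\xi_t(r)-\bar\xi(r)|\le C(1+K_0)L^{-1/2}+C\beta_0+CK_*/r+K_1r^{-1/5}.$$

Fix a small $\beta$ and a large $K_1$. Choose $\beta_0\le\beta$ and $L$, and then an integer $r_0$, so that the right side is at most $\beta$ for $r\ge r_0$ and $(1+K_2)r_0^{-1/2}\le\beta$. Only $r_0$ depends on $K_*$.

Call an integer time *good* if both solutions satisfy $\|\xi_t\|\le K_2$ and $r^{1/2}|\xi_t(r)-\bar\xi(r)|\le\beta$ on $[r_0,4n]$. The expected number of other times in $[(L-4)n,Ln)$ is at most $8n(\beta_0+C/K_1)$.

Use identical noise until time $(L-4)n$. Afterwards, wait for a good time and attempt to steer. After a failure, wait and try again. The stages of an attempt end at ages $2^jr_0$, for $0\le j\le J$, where $4n\le2^Jr_0<8n$. They are cut off at time $Ln$, and empty stages count as passed.

By Eqs. (16) and (17), stage $0$ is passed with a probability bounded below independently of $n$. Every later stage has $H\le C\beta$. By Lemma 1, failed attempts and waiting together take expected time at most

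$$Cn\,[\beta+1/K_1+o(1)].$$

If no successful attempt starts by time $(L-3)n$, they take time at least $n$. Markov's inequality proves the claim for small $\beta$ and large $K_1$. The bound on $u$ follows from Eq. (16) and $\|d\|\le2K_2$. ∎

We now remove the assumption on the time averages. Once the particle follows a stationary trajectory on one scale, the remote past changes its law on the next scale only by a density with bounded second moment. Such a change cannot spoil the ergodic theorem. Lemma 2 then attaches the particle to a new stationary trajectory, so that these changes do not accumulate.

**Proposition 3.** *For every $K_0$, $\mathbb E|I(0,N)|/N\to0$ as $N\to\infty$, uniformly over initial states in $\mathcal S(K_0,N^{1/10})$.*

*Proof.* Fix $\delta\le1/8$ and put $K_0^+=K_0+C_0+1$. By Eq. (13), $\xi_t\in\mathcal S(K_0^+,R_{0,t})$ for $t\ge\sqrt N$. Choose $K_1$ with $\mathbb P(R_{s,t}>K_1)\le\delta$ for all $s,t$. Take $\beta_0,K,L$ from Lemma 2 for $K_0^+$ and $\delta$. Enlarge $K$ so that its bound on $u$ also covers steering between states in $\mathcal S(K_0^+,K_1)$.

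Attempts start at integer times in $[\sqrt N,N]$ at which $R_{0,t}\le K_1$. Stage $j$ has length $Ln_j$, where $n_j=2^jn_0$ and $n_0$ will be large but independent of $N$. In each stage the particle is coupled to a *new* stationary partner with an independent past. Probabilities below are conditional on the information at the start of the attempt. We maintain the following property.

(∗) Given that stages $0,\dots,j$ are passed, the law of the current partner is at most $2\mu$. Moreover, a steering of age at least $2n_j$, with $|u(r)|\le K(1+r)^{-1/2}$, is unbroken.

*Stage $0$.* Require the partner's $R_{-\infty,0}$ to be at most $K_1$, and steer over the whole stage. Then $H^2=K^2\log(1+Ln_0)$ is admissible in Eq. (17). Couple the noises only along the common minorant $p(H)Q_0$, restricted to the set where $dQ/dQ_0\ge p(H)$, and call this event a pass.

The partner's law restricted to a pass is $p(H)$ times its original law restricted to an event of probability at least $(3/4)^2>1/2$. This proves (∗), and the stage is passed with probability at least $p(H)/2$.

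*Stage $j\ge1$.* Condition on the earlier stages being passed. Continuing the old steering through stage $j$ would require $\int|u|^2\le K^2\log(1+L)$, since its age is at least $n_j$. By Eq. (17), Jensen's inequality and (∗), every event $E$ for the particle's path modulo $\Lambda$ during this stage satisfies

$$\mathbb P(E)\le(1+L)^{K^2/2}\,\big(2\mu(E)\big)^{1/2}.\tag{19}$$

The prefactor is independent of $j$ and $n_0$.

By the ergodic theorem, $\sup_\tau\big(|I(-\tau,0)|-\beta_0\tau\big)$ is finite $\mu$-almost surely. We can therefore choose $K_*$, independently of $j$ and $n_0$, so that Eq. (18) fails with probability at most $\beta_0/2$, both for the particle and for its new partner.

It remains to check the states at the start of the stage. Without conditioning on the passes, the particle's $R_{0,t}$ exceeds $n_j^{1/5}$ with probability $O(n_j^{-q})$ for every $q$. The conditioning event has probability at least $2^{-j}p(H)/2\ge n_j^{-C}$, with $C$ independent of $j$ and $n_0$. Thus for large $n_0$ the particle's state is in $\mathcal S(K_0^+,n_j^{1/5})$ with conditional probability at least $1-\beta_0/2$. The same holds for the new partner.

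Lemma 2 now applies. Declare the stage passed if its coupling succeeds and the particle has $|I(s,s')|\le\delta Ln_j$ for all $s,s'$ in the stage. By Eq. (19) and the ergodic theorem, the latter condition fails with probability at most $\delta$ when $n_0$ is large. The stage therefore fails with probability at most $2\delta$. The new partner has law $\mu$ and a pass has probability at least $1/2$, so (∗) is restored.

*Conclusion.* Apply Lemma 1 with $t_j=Ln_0(2^{j+1}-1)$ and the least $J$ such that $t_J\ge N$. Let $S$ be the start of the successful attempt, or $N$ if there is none. The expected waiting time is at most $\delta N+o(N)$, so $\mathbb ES\le C\delta N+o(N)$. Finally,

$$|I(0,N)|\le C(S+Ln_0)+\delta t_J.$$

Since $t_J\le2N+Ln_0$ and $\delta$ is arbitrary, the proposition follows. ∎

The convergence improves itself. For any $\beta,q>0$, $\xi\in\mathcal S(K_0,R)$, $s\ge R^5$ and $\tau\ge1$,

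$$\mathbb P\big(|I(s,s+\tau)|>\beta\tau\big)\le C(K_0,\beta,q)\,\tau^{-q}.\tag{20}$$

Indeed, divide the interval into $\lceil\sqrt\tau\rceil$ pieces of equal length $N$. By Eq. (13), all pieces start in $\mathcal S(K_0+C_0+1,N^{1/10})$, except with probability $O(\tau^{-q})$. For large $\tau$, Proposition 3 bounds the conditional mean of $|I|$ on each such piece by $\beta N/2$. Azuma's inequality gives Eq. (20).

Equations (20) and (14), with the Borel–Cantelli lemma, show that $x_t/t\to V$ almost surely for every prepared solution. In particular, all stationary solutions have the same mean velocity $V=V(F)$.

## 4. Properties of the drift velocity at long times

We first show that the influence of a difference between two states is controlled by an integrable kernel.

**Proposition 4.** *Fix $K_0$ and $0<\alpha<1$. For $t\ge1$, two solutions starting in $\mathcal S(K_0,t^{\alpha/10})$ can be coupled so that they agree on $[t-t^\alpha,t]$, except with probability at most*

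$$Ct^{2\alpha}\Big[\frac1t+\int_1^t\frac{|d(s)|\,ds}{(1+t-s)^{3/2}}\Big].\tag{21}$$

*Proof.* We may take $t$ large. Let $n=\lceil t^\alpha\rceil$, and take $L$ from Lemma 2 for $K_0+C_0$ and $\delta=1/10$. Divide $[0,t]$ into blocks of length $\ell=Ln$, cutting the last one at $t$.

Fix a small $\theta>0$. Except with probability $O(t^{-2})$, both solutions have the following two properties:

- Every block starts in $\mathcal S(K_0+C_0,n^{1/5})$. This follows from Eq. (13).
- Within every block, the displacement over time $\tau$ from its start differs from $V\tau$ by at most $\theta\ell$. This follows from Eq. (14) and from Eq. (20) applied to intervals of length $\sqrt n$ after time $\sqrt n$.

Call a block *locked* if the coupling in the preceding block succeeded. Block $0$ is unlocked.

In an unlocked block use Lemma 2, or identical noise if the starting states are not in the required class. The hypothesis (18) holds conditionally on these states. To see this, sum Eq. (20) over large integer $\tau$ and absorb the remaining $\tau$ in $K_*$; note that the intervals in Eq. (18) begin at least $n$ after the start of the block.

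If block $i$ is locked, the paths agree on $[i\ell-2n,i\ell]$, and we try to prolong the agreement. Let $y=v-v'$ up to time $i\ell$, extended by zero. Subtracting the two copies of Eq. (11) and applying $\mathcal K$ shows that the required control is

$$\sigma u(s)=\mathcal K(d-y)(s)=\mathcal Kd(s)-\int_0^{i\ell-2n}\dot\Gamma(s-r)\,y(r)\,dr.\tag{22}$$

It is known at the start of the block, and we use the maximal coupling for it.

Let $c_i$ be the probability that block $i$ is unlocked, and $a_i$ the probability that it is locked but the prolongation fails. Call a block *disturbed* in either case, and put $p_i=a_i+c_i$. Then

$$c_0=1,\qquad c_{i+1}\le a_i+c_i/10+Ct^{-2}.$$

Only disturbed blocks $j<i$ contribute to the integral in Eq. (22). Their contributing parts lie at distance at least $(i-j)\ell/L$ from block $i$. Off the exceptional event, the partial integrals of $y$ in each block are at most $2\theta\ell$. After integration by parts, block $j$ thus contributes at most $C\theta L^{3/2}(i-j)^{-3/2}$ to the $L^2$ norm of $u$. By Eq. (17),

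$$a_i\le\kappa_i+C\theta L^{3/2}\sum_{j<i}(i-j)^{-3/2}p_j+Ct^{-2},\qquad \kappa_i=\min\big(1,\,C\|\mathcal Kd\|_{L^2(\text{block }i)}\big).$$

The sequence $\rho_i=(1+i)^{-3/2}$ is summable and satisfies $\rho*\rho\le C\rho$. The two recursions give

$$p\le C(\rho+\rho*\kappa+t^{-2})+C_1\theta\,\rho*p,$$

with $C_1$ independent of $\theta$. For small $\theta$, iteration yields $p\le C(\rho+\rho*\kappa+t^{-2})$.

Equation (15) and $|\dot d(s)|\le\|d\|s^{-3/2}$ imply, for $i\ge2$,

$$\kappa_i\le C\ell^{-1/2}\int_{\text{block }i-1}|d|+C\|d\|/i.$$

For each of the last two blocks it follows that

$$p_i\le C\ell\Big[\frac{1+\|d\|}t+\int_1^t\frac{|d(s)|\,ds}{(1+t-s)^{3/2}}\Big].$$

If neither is disturbed, the paths agree on $[t-\ell,t]$. Since $\|d\|\le Ct^{\alpha/10}$, this proves Eq. (21). ∎

**Uniqueness and fluctuations.** Prepared solutions start in the class required by Proposition 4, except with probability $O(t^{-q})$ for every $q$. Also $|d(s)|\le\|d\|s^{-1/2}$, and $\|d\|$ has all moments. Comparing with an independent stationary state and taking $\alpha$ small, we see that the law of any fixed window of the path, conditional on $\mathcal F_0$, converges to its law under $\mu$. This completes part (a). The same comparison gives

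$$\big\|\mathbb E[f(x_t)\mid\mathcal F_0]-m\big\|_2\le Ct^{-1/2+\varepsilon}.$$

Let $\Sigma(\tau)$ be the supremum of $\|I(0,\tau)\|_2$ over prepared solutions with $|b|\le K_0$, where $K_0\ge1+\sup|f|$. This class is invariant under time shifts. Split $I(\tau,2\tau)$ into its conditional mean at time $\tau$ and a remainder orthogonal to $I(0,\tau)$. Then $\Sigma(2\tau)\le\sqrt2\,\Sigma(\tau)+C\tau^{1/2+\varepsilon}$, and iteration gives

$$\Sigma(\tau)\le C\tau^{1/2+\varepsilon},\qquad\tau\ge1.\tag{23}$$

Thus stationary pasts satisfy Eq. (5). With Eq. (14), this also proves the last assertion of part (d).

Next let $b'=f(x')+h$ be the force along a stationary solution at force $F+h$, with $|h|\le1$. The extra force is a shift of $B$ at rate $h/\sigma$. On intervals of length at most $|h|^{-2}$ its Girsanov density is bounded in $L^2$, so Eq. (23) transfers as an $L^1$ bound. Dividing longer intervals into such pieces gives

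$$\mathbb E\Big|\int_{-\tau}^0(b'-m)\Big|\le C\big(\tau^{1/2+\varepsilon}+\tau|h|^{1-2\varepsilon}\big).$$

Integration by parts and Eq. (10) now yield

$$\mathbb E\Big|\int_0^\infty G(r+\tau)\big(b'(-\tau)-m\big)\,d\tau\Big|\le Cr^{-1+\varepsilon},\qquad1\le r\le C|h|^{-2}.\tag{24}$$

The constants are uniform in $h$.

An extra force $h$ acting on $[0,t]$ can also be absorbed in the initial state. We add $h\int_0^rG$ to $\xi(r)$ and cut it off smoothly on $[t,2t]$. The added term has norm at most $C|h|\sqrt t$. Hence Proposition 4 applies to two prepared solutions whose forces are within $Ct^{-1/2}$ of $F$. With $d$ including the added terms, it gives for $1\le s\le t$

$$|\mathbb EP(x_s)-\mathbb EP(x_s')|\le Cs^\varepsilon\Big[\frac1s+\int_1^s\frac{\mathbb E|d(r)|\,dr}{(1+s-r)^{3/2}}\Big].\tag{25}$$

**The drift at time $t$.** Fix a large $t$ and put $h=-\Gamma(t)(V-V_0)$. Compare the given solution with a stationary one at force $F+h$. Take their pasts to share the same noise and to be conditionally independent given it. The Gaussian parts of $d$ then cancel.

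By Eqs. (5), (24) and (10), for $1\le r\le t$, and with errors of size $O(r^{-1+\varepsilon})$ in $L^1$,

$$d(r)\simeq\gamma(V_0-V)\int_r^\infty G-h\int_0^rG\simeq\frac{V_0-V}\gamma\,[\Gamma(r)-\Gamma(t)].$$

Thus $\mathbb E|d(r)|\le Ce(r)$, where $e(r)=r^{-1+\varepsilon}+r^{-1/2}-t^{-1/2}$. Splitting the integral at $t/2$ shows that

$$\int_1^t(1+t-r)^{-3/2}e(r)\,dr\le Ct^{-1+\varepsilon}.$$

On the other hand, Eq. (11) gives

$$v^*(t)-V(F+h)=\mathbb Ed(t)+\int_0^tG(t-s)\,[\mathbb EP(x_s)-\mathbb EP(x_s')]\,ds.$$

Insert Eq. (25), and use that the convolution of $(1+s)^{-3/2}$ with itself is $O((1+s)^{-3/2})$. The right side is $O(t^{-1+2\varepsilon})$. Since $\varepsilon$ is arbitrary, part (b) follows.

**The differential mobility.** Let $\mathbb E^h$ refer to the solution with $x_0=0$, past force $b\equiv m$, and force $F+h$ after time zero. Suppose $|h|^2N\le1$. Compare it with the stationary solution at $F+h$, again with a common past noise. Equations (24) and (25) give

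$$\mathbb E^h\,\frac{I(0,N)}N=\gamma[V(F+h)-V(F)]-h+O(N^{-1+\varepsilon}).$$

Girsanov's theorem expresses the left side as

$$\mathbb E^0\Big[\frac{I(0,N)}N\exp\Big(\frac{h\cdot B_N}\sigma-\frac{|h|^2N}{2\sigma^2}\Big)\Big],\qquad B_0=0.$$

The exponential equals $1+h\cdot B_N/\sigma$ up to an error $O(|h|^2N)$ in $L^2$. Define the matrix $\chi_N=\mathbb E^0[I(0,N)B_N^{\mathsf T}]/(\sigma N)$. Using Eq. (23), and the case $h=0$ for the constant term, we obtain

$$\gamma[V(F+h)-V(F)]=h+\chi_Nh+O\big(N^{-1+\varepsilon}+|h|^2N^{1/2+\varepsilon}\big).\tag{26}$$

Take $|h|=N^{-3/4}$ and apply Eq. (26) with $N$ and with $N_1\in[N,2N]$. This gives $|\chi_{N_1}-\chi_N|\le CN^{-1/4+\varepsilon}$. Hence $\chi_N$ converges at this rate to a limit $\chi$. Equation (26) with $N=|h|^{-4/3}$ then proves Eq. (7), with $V'(F)=(\mathbf 1+\chi)/\gamma$. Substitution in Eq. (6) gives Eq. (8), and part (c) is proved.

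**Normal diffusion.** In the stationary state, Eqs. (23) and (10) give $\|\xi(r)-\bar\xi(r)\|_2\le Cr^{-3/4}$ for $r\ge1$. Proposition 4, applied with an independent stationary state, gives

$$\|\mathbb E[f(x_t)\mid\mathcal F_0]-m\|_2\le Ct^{-3/4+\varepsilon}.$$

By Eq. (11), the same bound holds for $\mathbb E[v(t)\mid\mathcal F_0]-V$. Thus $S_n=x_n-x_0-Vn$ satisfies $\|\mathbb E[S_n\mid\mathcal F_0]\|_2\le Cn^{1/4+\varepsilon}$.

We use the theorem of Maxwell and Woodroofe [10]. It concerns a centred, square-integrable additive functional $S_n$ of a stationary ergodic Markov chain $(X_n)$. If $\sum_n n^{-3/2}\|\mathbb E[S_n\mid X_0]\|_2<\infty$, then $\mathbb ES_n^2/n$ converges and $S_n/\sqrt n$ is asymptotically normal with the limiting variance.

Take $X_n$ to be the whole past of $x$ modulo $\Lambda$ at time $n$. This chain is ergodic by part (a), and the series converges by the bound above. Applying the theorem in every direction proves part (d), since displacements over fractions of a unit time are bounded in $L^2$. ∎

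## 5. Conclusion

We have extended the long-time drift formula of [1] from a constant force to a constant force in any periodic field, arbitrarily far from equilibrium. At positive temperature, hydrodynamic memory cannot sustain two different limiting velocities, and the superdiffusion seen in [2, 3] is necessarily transient. At long times the memory acts on the drift as the additional force $-\gamma(V-V_0)(\tau_R/\pi t)^{1/2}$, to which the particle responds with its stationary differential mobility. This gives the correction (9) for force measurements.

The proof uses the ergodic theorem without a rate, so it does not estimate the time at which these asymptotic laws set in. The simulations [3] indicate that this time can be very long. We do not claim that the remainder exponents are optimal, and position-dependent friction, as near a wall, is not covered.

## References

[1] J. Tóthová, L. Glod, G. Vasziová, V. Lisý, *On interpretation of force measurements in fluids: regular and thermal forces*, arXiv preprint (February 2012).

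[2] I. Goychuk, Phys. Rev. Lett. 123, 180603 (2019).

[3] I. Goychuk, T. Pöschel, Phys. Rev. E 102, 012139 (2020).

[4] N. Glatt-Holtz, D. Herzog, S. McKinley, H. Nguyen, *The generalized Langevin equation with a power-law memory in a nonlinear potential well*, arXiv:1804.00202.

[5] D. P. Herzog, J. C. Mattingly, H. D. Nguyen, *Gibbsian dynamics and the generalized Langevin equation*, arXiv:2111.04187.

[6] A. Johansson, A. Öberg, M. Pollicott, J. Eur. Math. Soc. 14, 1599 (2012).

[7] N. Berger, D. Conache, A. Johansson, A. Öberg, *Doeblin measures: uniqueness and mixing properties*, arXiv:2303.13891.

[8] M. Hairer, Ann. Probab. 33, 703 (2005).

[9] Th. Franosch et al., Nature 478, 85 (2011).

[10] M. Maxwell, M. Woodroofe, Ann. Probab. 28, 713 (2000).
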